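# A short construction of the $A_\infty$-algebra of a Lie pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Lie pair $(L,A)$, Stiénon, Vitagliano and Xu constructed an $A_\infty$-structure, unique up to isomorphism, on the Chevalley–Eilenberg complex of $A$ with coefficients in $\mathcal U(L)/\mathcal U(L)\Gamma(A)$. We give a short proof of their theorem. The complex is a quotient of an endomorphism dg algebra, and we obtain a contraction onto it by inverting a triangular operator on the kernel. We also show that this endomorphism algebra is the dg algebra used in the original construction, so the resulting $A_\infty$-algebras are isomorphic to the original ones.

## 1. Introduction

### Notation

Let $A\subset L$ be an inclusion of Lie algebroids over a manifold $M$, with ground field $\Bbbk=\mathbb R$ or $\mathbb C$. Put $R=C^\infty(M,\Bbbk)$. We also write $A$ and $L$ for the modules of sections, which are finitely generated and projective over $R$. Unadorned tensor, symmetric and exterior products are over $R$, and commutators are graded.

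Let $U$ be the universal enveloping algebra of $L$, and let $U_n\subset U$ consist of the elements of order at most $n$. Put $\Omega=\Lambda A^\vee$. For a left $U$-module $V$, the space $\Omega\otimes V$ of $V$-valued forms on $A$ carries the Chevalley–Eilenberg differential
$$
d(\omega\otimes v)=d\omega\otimes v+\sum_i\xi^i\omega\otimes e_iv, \tag{1}
$$
where $\sum_i\xi^i\otimes e_i\in A^\vee\otimes A$ represents the identity of $A$. We study the complex
$$
C=\Omega\otimes N,\qquad N=U/UA.
$$

A *contraction* of a complex $(E,D)$ onto $C$ consists of cochain maps $P\colon E\to C$ and $I\colon C\to E$ and a map $H\colon E\to E$ of degree $-1$ such that
$$
PI=1,\qquad 1-IP=DH+HD,\qquad PH=0,\quad HI=0,\quad H^2=0.
$$

### Previous results

Stiénon, Vitagliano and Xu [SVX, Theorem 4.1] proved the following. A splitting of $0\to A\to L\to L/A\to0$, together with suitable connections, determines an $A_\infty$-structure on $C$ with $m_1=d$. Different choices give isomorphic structures, and $\mathrm H^\bullet(C)$ is canonically a graded associative algebra. Their structures are transferred from the enveloping algebra $\mathcal U(\pi^!L)$ of a dg Lie algebroid over $A[1]$, along contractions with a canonical projection $P_{\mathcal U}$.

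Vitagliano [V] had earlier constructed the $A_\infty$-structure for foliations, and Chen, Xiang and Xu [CXX] gave a detailed proof of his contraction. These constructions all have the same plan:

1. Contract the sections of the dg Lie algebroid.
2. Extend the contraction to symmetric powers.
3. Transport it through two Poincaré–Birkhoff–Witt (PBW) isomorphisms.
4. Apply the homological perturbation lemma.
5. Identify the perturbed differential with $d$.

Liao [L] gave an alternative proof of step 1. I know of no other proof of the theorem for general Lie pairs.

### The result

The complex $W=\Omega\otimes U$ is a complex of right $U$-modules. Consider the dg algebra
$$
E=\operatorname{End}_U(W),\qquad D=[d,-].
$$
Define $P\colon E\to C$ by sending $T$ to the class of $T(1\otimes1)$.

**Theorem.** *Let $(L,A)$ be a Lie pair.*

**(a)** *A splitting of $0\to A\to L\to L/A\to 0$ and an arbitrary $L$-connection on $L$ determine an $\Omega$-linear contraction $(P,I,H)$ of $E$ onto $C$. They therefore determine an $A_\infty$-structure on $C$, with $m_1=d$, that is quasi-isomorphic to $E$.*

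**(b)** *The structures transferred from $E$ along any two contractions with projection $P$ are related by an $A_\infty$-isomorphism whose linear part is the identity.*

**(c)** *All these structures induce the same graded associative product on $\mathrm H^\bullet(C)$.*

**(d)** *There is a canonical isomorphism of dg algebras $\Phi\colon\mathcal U(\pi^!L)\to E$ with $P\Phi=P_{\mathcal U}$. In particular, the structures of [SVX] are among those in (b).*

Parts (a)–(c) give the main theorem of [SVX] and are proved in Sections 2–4. Part (d), proved in Section 5, shows that we obtain their $A_\infty$-algebra up to isomorphism, and exactly their product on cohomology. It is not used for (a)–(c).

### What is new and what is used

The new contributions are the proof and the identification (d). Lemma 2 below replaces the five steps above. We never alter $P$ or the differentials, so nothing has to be identified afterwards. This removes the need for the adapted connections of [SVX] and their compatibility lemmas. Parts (a)–(c) use no graded manifolds, and no part uses a PBW theorem for $N$ or for graded Lie algebroids.

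We quote two standard results.

**PBW theorem** (Rinehart [R, Theorem 3.1]). *If $L$ is projective over $R$, the natural map $SL\to\operatorname{gr}U$ is an isomorphism.*

**Transfer theorem** (see [B, Theorem 1.3 and §12]). *A contraction $(P,I,H)$ of a dg algebra $E$ onto a complex $(C,d)$ determines an $A_\infty$-structure on $C$ with $m_1=d$ and $m_2(x,y)=P(Ix\cdot Iy)$. There are $A_\infty$-morphisms $\mathbb I\colon C\rightsquigarrow E$ and $\mathbb P\colon E\rightsquigarrow C$ with linear parts $I$ and $P$.*

The transfer theorem is quoted in the same way in [SVX].

Several ideas come from earlier work. The complex $K$ below and the use of its symbols go back to Koszul and Rinehart [R]. Sevostyanov [S] studied endomorphisms of induced resolutions and, for Lie algebras, identified them with the quantum BRST complex. Recursion (4) is modelled on the one in [LSX]. The passage from Lemma 2 to a contraction is the usual Green operator argument of Hodge theory. The short argument for (b) is that of [SVX].

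## 2. The endomorphism algebra as a double complex

The complex $W$ is bounded, and its terms are finitely generated projective right $U$-modules. Its dual $K=\operatorname{Hom}_U(W,U)$ is a complex of left $U$-modules, with differential $\partial x=-(-1)^{|x|}x\circ d$. The part of $K$ in degree $-q$ is
$$
K_q=U\otimes\Lambda^qA,
$$
where $u\otimes a_1\wedge\dots\wedge a_q$ is the map $w\mapsto u\,w(a_q,\dots,a_1)$. The usual formula for the differential of a form gives
$$
\begin{aligned}
\partial(u\otimes a_1\wedge\dots\wedge a_q)
={}&\sum_i(-1)^{i+1}\,ua_i\otimes a_1\wedge\cdots\widehat{a_i}\cdots\wedge a_q\\
&+\sum_{i<j}(-1)^{i+j}\,u\otimes[a_i,a_j]\wedge a_1\wedge\cdots\widehat{a_i}\cdots\widehat{a_j}\cdots\wedge a_q .
\end{aligned}\tag{2}
$$
In particular, $\partial K_1=UA$.

Since $W$ is finitely generated and projective, the map $W\otimes_UK\to E$ sending $w\otimes x$ to $w\cdot x(-)$ is an isomorphism of complexes. Thus
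$$
E=\Omega\otimes K,\qquad D=d+\partial .
$$
Here $d$ is the differential (1) for $V=K$, and $\partial(\omega\otimes x)=(-1)^{|\omega|}\omega\otimes\partial x$.

In this description $P=1\otimes\varepsilon$, where $\varepsilon\colon K\to N$ is the quotient map on $K_0=U$ and is zero on $K_{>0}$. The map $\varepsilon$ is $U$-linear and $\varepsilon\partial=0$. Hence $P$ is a surjective cochain map. As $\Omega$ is flat over $R$, the kernel of $P$ is
$$
J=\Omega\otimes K',\qquad K'=\partial K_1\oplus K_{>0}. \tag{3}
$$

## 3. An operator that is invertible on the kernel

Let $p\colon L\to A$ be the projection given by the splitting, and put $B=\ker p$. Let $\nabla$ be an $L$-connection on $L$.

Filter $K$ by order, that is, by the submodules $U_n\otimes\Lambda A$. By the PBW theorem, the associated graded module is the graded commutative algebra
$$
\overline K=SL\otimes\Lambda A.
$$
Define two odd $R$-linear derivations of $\overline K$ on generators:
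$$
\delta(l\otimes1)=0,\quad\delta(1\otimes a)=a\otimes1,\qquad
\kappa(l\otimes1)=1\otimes p(l),\quad\kappa(1\otimes a)=0.
$$
By (2), $\partial$ raises order by at most one, and its leading part is $\delta$.

The derivation $\kappa^2$ vanishes on generators, so it is zero. The derivation $[\delta,\kappa]$ kills $B\otimes1$ and is the identity on $A\otimes1$ and on $1\otimes A$. It therefore acts on $S^{n-i}B\otimes S^iA\otimes\Lambda^qA$ as multiplication by $q+i$.

We now lift $\kappa$ to $K$.

**Lemma 1.** *The data $p,\nabla$ determine a left $R$-linear map $h\colon K_\bullet\to K_{\bullet+1}$ with $h^2=0$ that lowers order by one and has leading part $\kappa$.*

*Proof.* The connections $\nabla$ on $L$ and $p\nabla$ on $A$ induce an $L$-connection on $\overline K$, again denoted by $\nabla$. Define
$$
\sigma\colon S^nL\otimes\Lambda^qA\to U_n\otimes\Lambda^qA
$$
to be the identity for $n=0$, and recursively by
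$$
\sigma(l_1\cdots l_n\otimes\alpha)=\frac1n\sum_{i=1}^n\bigl(l_i\,\sigma(t_i)-\sigma(\nabla_{l_i}t_i)\bigr),
\qquad t_i=l_1\cdots\widehat{l_i}\cdots l_n\otimes\alpha. \tag{4}
$$
Suppose that $\sigma$ is $R$-linear in symmetric degree $n-1$. Then $l\,\sigma(t)-\sigma(\nabla_lt)$ is $R$-linear in $l$. It is also $R$-linear in $t$, because replacing $t$ by $ft$ produces two extra terms $l(f)\sigma(t)$ that cancel. So (4) is well defined and $R$-linear.

By induction, $\sigma$ induces the identity on associated graded modules. Hence $\sigma\colon\overline K\to K$ is bijective. Take $h=\sigma\kappa\sigma^{-1}$. ∎

Extend $h$ to $E$ by $h(\omega\otimes x)=(-1)^{|\omega|}\omega\otimes hx$, and put
$$
\Box=Dh+hD.
$$
Since $h(E)\subset J$ and $J$ is a subcomplex, we have $\Box(E)\subset J$.

**Lemma 2.** *The restriction $\Box\colon J\to J$ is bijective.*

*Proof.* First consider the operator $\Delta=\partial h+h\partial$ on $K$. It commutes with $\partial$, takes values in $K'$, and preserves each $U_n\otimes\Lambda^qA$. On the graded piece $S^nL\otimes\Lambda^qA$ it induces $[\delta,\kappa]$, which is diagonalizable with eigenvalues among $q,\dots,q+n$. Therefore
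$$
(\Delta-q)(\Delta-q-1)\cdots(\Delta-q-n)
$$
maps $U_n\otimes\Lambda^qA$ into $U_{n-1}\otimes\Lambda^qA$, where $U_{-1}=0$.

By induction on $n$, every element of $K_q$ with $q\ge1$ is killed by a polynomial in $\Delta$ with nonzero constant term. This property is preserved by $\partial$ and by sums. By (3), it holds for every $x\in K'$. Normalizing the polynomial to the form $1-tg(t)$, we obtain
$$
x=\Delta\,g(\Delta)x=g(\Delta)\,\Delta x .
$$
Thus $\Delta$ is surjective and injective on $K'$.

On $J=\Omega\otimes K'$ we have
$$
\Box=1\otimes\Delta+(dh+hd).
$$
The first summand is invertible and preserves the degree in $\Omega$. The second raises that degree by one. Since $\Omega$ is bounded, $(1\otimes\Delta)^{-1}(dh+hd)$ is nilpotent on $J$. Hence $\Box$ is invertible on $J$. ∎

## 4. Proof of (a), (b) and (c)

**(a)** Let $G=(\Box|_J)^{-1}$ and $H=Gh$. Because $D^2=h^2=0$, the operator $\Box$ commutes with $D$ and $h$. Both preserve $J$, so $G$ commutes with them on $J$. It follows that
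$$
\Pi:=DH+HD=G\Box .
$$
This is a cochain map with values in $J$, and it is the identity on $J$. Hence $1-\Pi$ vanishes on $\ker P$, and $1-\Pi=IP$ for a unique cochain map $I\colon C\to E$.

Since $H$ and $\Pi$ take values in $J$, we have $PH=0$ and $PIP=P$. Moreover,
$$
H^2=G^2h^2=0,\qquad HIP=H-H\Pi=Gh-G^2\Box h=0.
$$
As $P$ is surjective, $PI=1$ and $HI=0$. Thus $(P,I,H)$ is a contraction.

The map $h$ is $\Omega$-linear in the graded sense, and $D$ obeys the Leibniz rule over $\Omega$. So $\Box$ is $\Omega$-linear, and hence so are $H$ and $I$. The transfer theorem now gives the $A_\infty$-structure and the quasi-isomorphism with $E$.

**(b)** Let $(P,I,H)$ and $(P,I',H')$ be two contractions. The composite $\mathbb P'\circ\mathbb I$ is an $A_\infty$-morphism from the first transferred structure to the second. Its linear part is $PI=1$, so it is an isomorphism.

**(c)** On cohomology, $P$ is bijective with inverse $I$. The product induced by $m_2(x,y)=P(Ix\cdot Iy)$ is therefore the product of $\mathrm H^\bullet(E)$ transported by $P$. Neither $E$ nor $P$ depends on a choice. ∎

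## 5. Comparison with the original construction

### Definitions

We recall the objects of [SVX, §§2 and 4.3] in algebraic terms. Let $\pi\colon A[1]\to M$ be the projection. The $\Omega$-module $\mathcal L=\Gamma(\pi^!L)$ consists of the pairs $(X,\nu)$, where $X$ is a graded derivation of $\Omega$ and $\nu=\sum_k\omega_k\otimes l_k\in\Omega\otimes L$, such that
$$
X(f)=\sum_k\omega_k\,l_k(f)\qquad\text{for all }f\in R. \tag{5}
$$
The anchor sends $(X,\nu)$ to $X$. The pairs of the form $(X,1\otimes l)$, which we call *projectable*, generate $\mathcal L$. The bracket is determined by the Leibniz rule and
$$
[(X,1\otimes l),(X',1\otimes l')]=([X,X'],1\otimes[l,l']).
$$

The algebra $\mathcal U=\mathcal U(\pi^!L)$ is generated by the algebra $\Omega$ and by $\mathcal L$. Its relations, for $Y=(X,\nu)$ and $Y'$ in $\mathcal L$, are
$$
\omega\cdot Y=\omega Y,\qquad [Y,\omega]=X(\omega),\qquad [Y,Y']=[Y,Y']_{\mathcal L}. \tag{6}
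$$
Its differential is $[s,-]$, where $s=(d,\sum_i\xi^i\otimes e_i)$. The projection $P_{\mathcal U}\colon\mathcal U\to C$ is the unique $\Omega$-linear map sending each product $(X_1,1\otimes l_1)\cdots(X_n,1\otimes l_n)$ to the class of $l_1\cdots l_n$.

### Proof of (d)

**The homomorphism.** Let $\Phi(\omega)$ be left multiplication by $\omega$ on $W$, and put
$$
\Phi(X,\nu)(\eta\otimes u)=X(\eta)\otimes u+\sum_k\omega_k\eta\otimes l_ku .
$$
By (5), this formula gives the same value on $\eta f\otimes u$ and $\eta\otimes fu$. It is right $U$-linear, so it defines an element of $E$.

The first two relations in (6) hold directly for these operators. Given those two, the Leibniz rule reduces the third to projectable pairs. For such a pair, $\Phi(X,1\otimes l)$ is induced by the operator $X\otimes1+1\otimes l$ on $\Omega\otimes_\Bbbk U$, and the relation is immediate. We obtain an algebra homomorphism $\Phi\colon\mathcal U\to E$.

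Formula (1) says that $\Phi(s)=d$, so $\Phi$ commutes with the differentials. Also $\Phi(X,1\otimes l)(1\otimes u)=1\otimes lu$, so $P\Phi=P_{\mathcal U}$.

It remains to show that $\Phi$ is bijective. We filter both sides.

**The filtration of $E$.** Restriction to $\Omega\otimes1$ identifies $E$ with the space $\operatorname{Hom}_R(\Omega,\Omega\otimes U)$ of right $R$-linear maps. Put $F_nE=\operatorname{Hom}_R(\Omega,\Omega\otimes U_n)$. Since $\Omega$ is finitely generated and projective, this filtration is exhaustive, and the PBW theorem gives
$$
\operatorname{gr}_nE=\operatorname{End}_R(\Omega)\otimes S^nL .
$$

**The filtration of $\mathcal U$.** An $L$-connection on $A$ induces derivations $\nabla_l$ of $\Omega$. Put $\tilde l=(\nabla_l,1\otimes l)$, which is $R$-linear in $l$. For $a\in A$, identify the interior product $\iota_a$ with $(\iota_a,0)\in\mathcal L$.

These elements generate $\mathcal L$ over $\Omega$. Indeed, $(X,\nu)-\sum_k\omega_k\tilde l_k$ has the form $(X',0)$. By (5), $X'$ is $R$-linear, so $X'=\sum_iX'(\xi^i)\iota_{e_i}$.

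Let $F_0\subset\mathcal U$ be the subalgebra generated by $\Omega$ and the $\iota_a$. Let $F_n$ be the span of the products $c\,\tilde l_1\cdots\tilde l_m$ with $c\in F_0$ and $m\le n$. We have $[\tilde l,\Omega]\subset\Omega$, and $[\tilde l,\iota_a]$ has the form $(X',0)$. Hence $[\tilde l,F_0]\subset F_0$, and $(F_n)$ is an exhaustive algebra filtration. Since also $[\tilde l,\tilde l']\in\mathcal L\subset F_1$, there is a well-defined surjection
$$
\mu_n\colon F_0\otimes S^nL\to\operatorname{gr}_n\mathcal U,\qquad c\otimes l_1\cdots l_n\mapsto c\,\tilde l_1\cdots\tilde l_n .
$$

**Order zero.** By (6), the map
$$
\Omega\otimes\Lambda A\to F_0,\qquad\omega\otimes a_1\wedge\dots\wedge a_q\mapsto\omega\,\iota_{a_1}\cdots\iota_{a_q},
$$
is well defined and surjective. Its composite with $\Phi\colon F_0\to F_0E=\operatorname{End}_R(\Omega)$ is triangular: the operators coming from $\Omega\otimes\Lambda^qA$ kill $\Omega^{<q}$, and restricting them to $\Omega^q$ gives an isomorphism $\Omega\otimes\Lambda^qA\cong\operatorname{Hom}_R(\Omega^q,\Omega)$. The composite is therefore bijective. Hence $\Phi\colon F_0\to\operatorname{End}_R(\Omega)$ is bijective.

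**All orders.** By the definition of $\Phi$,
$$
\Phi(c\,\tilde l_1\cdots\tilde l_n)(\eta\otimes1)\equiv\Phi(c)(\eta)\otimes l_1\cdots l_n \pmod{\Omega\otimes U_{n-1}}.
$$
Thus $\Phi$ preserves the filtrations, and $\operatorname{gr}_n\Phi\circ\mu_n=\Phi|_{F_0}\otimes1$ is bijective. Since $\mu_n$ is surjective, $\operatorname{gr}_n\Phi$ is bijective for every $n$. Hence $\Phi$ is an isomorphism.

Finally, $\Phi$ carries any contraction of $\mathcal U$ with projection $P_{\mathcal U}$ to a contraction of $E$ with projection $P$, without changing the transferred operations. So (b) applies to the structures of [SVX]. ∎

## 6. Two consequences of the proof

**The product is the opposite Yoneda product.** By the proof of Lemma 2, $\Delta^{-1}h$ is a contracting homotopy of $K'$. So $K$ is a projective resolution of the left $U$-module $N$. Transposition identifies $E$ with $\operatorname{End}_U(K)^{\mathrm{op}}$. The canonical algebra of [SVX] is therefore
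$$
\mathrm H^\bullet(C)\cong\operatorname{Ext}^\bullet_U(N,N)^{\mathrm{op}}.
$$
This is the Lie algebroid counterpart of the description of Hecke algebras in [S].

**Smoothness is not needed.** Sections 2–4 apply unchanged to any inclusion $A\subset L$ of Lie–Rinehart algebras over a commutative algebra $R$ over a field of characteristic zero, provided that $A$ is finitely generated projective and $L/A$ is projective. Projectivity supplies both the splitting and the connection.
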